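\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
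\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}

\title{K3 categories from generalized theta divisors in genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus $4$. A general theta divisor in the moduli space $\mc{SU}_C(2)$ is a singular Fano eightfold. We prove that its noncommutative resolution contains a K3 category. These categories are semiorthogonal components of smooth Fano ninefolds, and their periods depend on $20$ parameters. For the very general one, the lattice of Hodge classes is $\langle2\rangle\oplus\langle6\rangle$. It is therefore different from the K3 categories of twisted K3 surfaces, cubic fourfolds, Gushel--Mukai varieties, and Debarre--Voisin varieties. Its transcendental Hodge structure is that of a hyperk\"ahler fourfold with a polarization of square $6$ and divisibility $1$.
\end{abstract}

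\maketitle

\section{Introduction}

Let $Y$ be a smooth complex projective variety. An admissible subcategory $\cK\subset D^b(Y)$ is a \emph{K3 category} if its Serre functor is $[2]$ and its Hochschild homology is that of a K3 surface. Its \emph{Mukai lattice} is its topological K-group with the negative of the Euler form \cite{AT,Per}. Three families of Fano manifolds are well known to carry K3 categories with $20$ moduli: cubic fourfolds, Gushel--Mukai varieties of even dimension, and the Debarre--Voisin hyperplane sections of $\mathrm{Gr}(3,10)$; see \cite{KuzCY,KP,DV}. They correspond to hyperk\"ahler fourfolds of $\mathrm{K3}^{[2]}$ type with polarizations of square and divisibility $(6,2)$, $(2,1)$, and $(22,2)$. Finding further families is a standing problem \cite{KuzCY,MS,Fat}.

We construct a new one. Let $C$ be a curve of genus $4$ and let $X=\mc{SU}_C(2)$ be the moduli space of semistable rank $2$ bundles with trivial determinant. A \emph{theta divisor} in $X$ is a member of the linear system of the ample generator of $\Pic X$. Let $\sigma:P\to X$ be the Hecke correspondence at a point $q\in C$, and let $Y\subset P$ be the preimage of a theta divisor. The triples $(C,q,Y)$ with $Y$ smooth form an irreducible family $S$ of Fano ninefolds.

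\begin{thm}\label{thm:main}
For every $(C,q,Y)\in S$ there is a K3 category $\cK\subset D^b(Y)$. The period map of this family has generic rank $20$. For a very general triple, the lattice of Hodge classes in the Mukai lattice of $\cK$ is $\langle2\rangle\oplus\langle6\rangle$, and $\cK$ is not Fourier--Mukai equivalent to the derived category of a twisted K3 surface or to the K3 category of a cubic, Gushel--Mukai, or Debarre--Voisin variety.

The primitive second cohomology of a general $\mathrm{K3}^{[2]}$-type fourfold with a polarization of square $6$ and divisibility $1$ is Hodge isometric to $(\langle2\rangle\oplus\langle6\rangle)^\perp$ in the Mukai lattice of one of these categories.
\end{thm}

The category is defined in \eqref{eq:K}, and its Mukai lattice is described in Theorem~\ref{thm:lattice}. The general fourfold in the last statement lies in $\PP^{14}$, where it is the singular locus of a Coble type cubic \cite{PRRS}. We know of no earlier Fano manifold associated with it. Our association is Hodge-theoretic: we do not realize the fourfold as a moduli space of objects of $\cK$.

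Other Fano varieties with Hodge structures of K3 type are surveyed in \cite{Fat}, and Markman and Mehrotra \cite{MM} construct deformations of K3 categories with no ambient Fano variety. The closest work to ours is Kuznetsov's \cite{KuzCY}. He shows that a hyperplane section of a smooth $n$-fold of index $m$ with a rectangular Lefschetz decomposition of length $m$ has a Calabi--Yau component of dimension $n+1-2m$. Here $n=9$ and $m=4$, but $X$ is singular. We replace $D^b(X)$ by the noncommutative resolution of \v Spenko--Van den Bergh and P\u adurariu \cite{SVdB,Pad}, which has such a decomposition by a theorem of Sink and Tevelev \cite{ST}. Kuznetsov's argument then gives the Serre functor. Most of the work is in determining the size, the periods, and the integral lattice of $\cK$.

In Section~\ref{sec:theta} we construct $\cK$ and compute the cohomology of $Y$. Section~\ref{sec:periods} treats the period map, using Griffiths residues and vanishing theorems on the stack of bundles. In Section~\ref{sec:lattice} we compute the Mukai lattice and prove Theorem~\ref{thm:main}.

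All functors are derived, and pullbacks are often omitted. Cohomology has rational coefficients unless stated otherwise. We write $K^*$ for topological K-theory modulo torsion and identify $K^*_\QQ$ with cohomology by the Chern character. Hodge structures on it are taken up to Tate twist. For an admissible subcategory, $K^*$ is the image of its projection functor. A semiorthogonal decomposition gives a direct sum decomposition of $K^*$ into Hodge substructures, semiorthogonal for the Euler form $\chi$. In particular, $\chi$ is unimodular on each summand \cite{AT,Per}.

\section{Theta divisors on the Hecke correspondence}\label{sec:theta}

\begin{ntn}\label{ntn:hecke}
The ample generator $\cL$ of $\Pic X$ is globally generated and has $16$ sections \cite{Bea}. Let $N$ be the moduli space of stable rank $2$ bundles with determinant $\cO(q)$. It is smooth of dimension $9$, and $\omega_N=\Theta^{-2}$ with $\Theta$ ample. Normalize the universal bundle $\cE$ by $\det\cE_q=\Theta$. Let $\pi:P\to N$ be the $\PP^1$-bundle of rank one quotients of $\cE_q$. The kernel $\cF$ of $\cE\to\cO_\pi(1)|_{q\times P}$ is a family of semistable bundles with trivial determinant. It defines $\sigma:P\to X$, and $\sigma^*\cL=\cO_\pi(1)$; see \cite[Section 4.1]{ST}. We write $F(k)=F\otimes\cL^k$, $h=c_1(\cL)$, $\theta=c_1(\Theta)$, and $\cM=T_\pi=\Theta^{-1}(2)$. Then $\omega_P=\cM(-4)$, and there is an exact sequence
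\begin{equation}\label{eq:gamma}
0\to\cM\to\cF_q^\vee(1)\to\cO\to0.
\end{equation}
Let $\gamma\in H^1(P,\cM)$ be its class.

Let $i:Y\hookrightarrow P$ be a smooth divisor given by a section $s$ of $\cL$, and put $\overline Y=\sigma(Y)$. It is Fano, since $\omega_Y^{-1}=\Theta(1)$ and $\cL$ is nef and $\pi$-ample.
\end{ntn}

\subsection{The category}
Consider the stack of semistable rank $2$ bundles with trivial determinant. Its quasi-BPS category $\mathbb B_w$ \cite{PT} consists of the complexes on which scalars act with weight $w$, and on whose fibers at the bundles $L\oplus L^{-1}$ the group $\operatorname{diag}(u,u^{-1})$ acts with weights in $[-3,3]$. Let $\cF^{\boxtimes2}$ be the $S_2$-invariant pushforward of $\cF\boxtimes\cF$ to $\Sym^2C\times P$.

\begin{thm}[{\cite[Proposition 4.3, Theorem 4.8, Remark 4.9]{ST}}]\label{thm:ST}
Pullback embeds each $\mathbb B_w$ in $D^b(P)$, and $D^b(P)=\langle\mathbb B_{-1},\mathbb B_0\rangle$. The category $\cD=\mathbb B_0$ has semiorthogonal decompositions
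$$\cD=\langle\cA(k),\cA(k+1),\cA(k+2),\cA(k+3)\rangle,\qquad k\in\ZZ,$$
where $\cA=\langle\cO,D^b(\Sym^2C)\rangle$ and the second block is embedded by the kernel $\cF^{\boxtimes2}\otimes\Theta^{-1}$.
\end{thm}

By definition, $\cD$ is closed under duals and twists by $\cL$, and it contains $\cO$ and $R\Gamma(C,\ad\cF)$. The weights of its objects are even, so they lie in $[-2,2]$. Hence
\begin{equation}\label{eq:key}
\cD\otimes\cF_q^\vee\subset\mathbb B_{-1}=\cD^\perp.
\end{equation}

The decomposition $\langle\cD^\perp,\cD\rangle$ is linear over $\PP^{15}=|\cL|^\vee$. Base change \cite{KuzBC} gives $D^b(Y)=\langle\cD_Y^\perp,\cD_Y\rangle$. Its components are thickly generated by the restrictions of $\cD^\perp$ and $\cD$, and both $i^*$ and $i_*$ respect the decompositions. Thus $\cD_Y$ is also closed under duals and twists, and it satisfies \eqref{eq:key}. Since $i_*i^*F$ is the cone of $F(-1)\to F$, three consecutive twists of $\cA$ restrict fully faithfully and remain semiorthogonal. We define $\cK$ by
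\begin{equation}\label{eq:K}
\cD_Y=\langle\cK,\cA(-3),\cA(-2),\cA(-1)\rangle.
\end{equation}
The kernels defining these categories exist in families, and full faithfulness and semiorthogonality can be checked on fibers. So the groups $K^*(\cK)$ form a local system over $S$.

\begin{prp}\label{prp:CY}
The Serre functors of $\cD$ and $\cK$ are $(-4)[9]$ and $[2]$, respectively.
\end{prp}

\begin{proof}
By \eqref{eq:gamma} and \eqref{eq:key}, $\gamma$ induces isomorphisms $\Hom(F,G)\cong\Hom(F,G\otimes\cM[1])$ when $F$ and $G$ are both in $\cD$ or both in $\cD_Y$. As $\omega_P=\cM(-4)$ and $\omega_Y=\cM(-3)$, these categories have Serre functors $(-4)[9]$ and $(-3)[8]$.

We now argue as in \cite{KuzCY}. If $F\in\cK$, then $i_*F\in\cA(-4)$ by adjunction. Twisting the triangle $i^*i_*F\to F\to F(-1)[2]$ by $1$, $2$, and $3$, we get a natural morphism $F(3)\to F[6]$ with cone in $\langle\cA(-3),\cA(-2),\cA(-1)\rangle$. For $G\in\cK$, this gives $\Hom(G,F)^\vee=\Hom(F(3),G[8])=\Hom(F,G[2])$.
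\end{proof}

\subsection{Variable cohomology}
Let $V=\bigoplus V^k$ be the kernel of $i_*:H^*(Y)\to H^{*+2}(P)$. It is an $H^*(P)$-submodule, and it is the orthogonal complement of $i^*H^*(P)$. The universal divisor over $|\cL|$ is a projective bundle over $P$. So Deligne's invariant cycle and semisimplicity theorems give
\begin{equation}\label{eq:split}
H^*(Y)=i^*H^*(P)\oplus V.
\end{equation}

\begin{prp}\label{prp:top}
\textup{(a)} The pair $(P,Y)$ is $8$-connected.

\textup{(b)} Multiplication by $h^7$ annihilates the odd cohomology of $P$.

\textup{(c)} We have $V=V^8\oplus V^9\oplus V^{10}$ and $\dim V^8=\dim V^{10}=22$.
\end{prp}

We need the following lemma, which is proved in the next subsection.

\begin{lem}\label{lem:euler}
The topological Euler characteristic of $Y$ is $-48$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prp:top}]
We may assume that $(C,q,Y)$ is general. Let $J$ be the Jacobian of $C$. Over the stable locus, $\sigma$ is a smooth $\PP^1$-fibration. The complement of that locus is the Kummer fourfold $J/\pm$. A point of $P$ lies over $L\oplus L^{-1}$ if and only if its bundle contains $L$ or $L^{-1}$ and the quotient at $q$ kills this subbundle. So if $L^2\not\cong\cO$, the fiber is the union of $\PP\Ext^1(L^{-1}(q),L)\cong\PP^3$ and the analogous space for $L^{-1}$. They meet at the single point where the Hecke transform splits. If $L^2\cong\cO$, the fiber has dimension at most $3$.

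Since $X\smallsetminus\overline Y$ is affine, Artin vanishing and the Leray spectral sequence give $H^k(P\smallsetminus Y,\ZZ)=0$ for $k\ge12$. By duality, $H_k(P,Y;\ZZ)=0$ for $k\le8$. Both $P$ and $Y$ are simply connected, so (a) follows.

Next we apply the decomposition theorem to $\sigma$. Consider a summand of $R\sigma_*\QQ$ with support of dimension $d$ in $J/\pm$, generically a local system in degree $k$. Its dual sits in degree $20-2d-k$. Both degrees are at most $6$, so $d=4$ and $k=6$. Hence
$$R\sigma_*\QQ=\mathrm{IC}\oplus\mathrm{IC}[-2]\oplus\mathbb S[-6],$$
where intersection complexes start in degree $0$ and $\mathbb S$ has support $J/\pm$. Let $\mathrm{sgn}$ be the local system of the double cover $J\to J/\pm$. Generically on $J/\pm$, the sheaves $R^2\sigma_*\QQ$, $R^4\sigma_*\QQ$, $R^6\sigma_*\QQ$ equal $\QQ\oplus\mathrm{sgn}$, and $\mathrm{IC}$ lives in degrees at most $4$. So $\mathrm{IC}$ has cohomology $\QQ,\mathrm{sgn},\QQ$ there in degrees $0,2,4$, and $\mathbb S$ is the intersection complex of $\mathrm{sgn}$. Restricting to a general hyperplane, we obtain
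\begin{align*}
H^k(P)&=IH^k(X)\oplus IH^{k-2}(X)\oplus H^{k-6}(J)^-,\\
H^k(Y)&=IH^k(\overline Y)\oplus IH^{k-2}(\overline Y)\oplus H^{k-6}(\Delta)^-,
\end{align*}
compatibly with $i^*$ and $h$. Here $\Delta\subset J$ is a smooth divisor in twice the principal polarization on which $-1$ acts freely, and the superscript denotes anti-invariants.

The Poincar\'e polynomial of $N$ is \cite{New}
$$p_N(z)=\frac{(1+z^3)^8-z^8(1+z)^8}{(1-z^2)(1-z^4)}.$$
Thus $IH^*(X)$ has Poincar\'e polynomial $p_N(z)-8z^7-48z^9-8z^{11}$. Its coefficients in degrees $0,\dots,8$ are
$$1,\ 0,\ 1,\ 8,\ 2,\ 8,\ 30,\ 8,\ 30.$$
The odd cohomology of $P$ lies in degrees $3,\dots,17$, and $h^7H^3(P)\subset IH^{17}(X)=0$. This proves (b).

By the Lefschetz theorems, $IH^k(X)\to IH^k(\overline Y)$ is onto for $k\ne8$, and $H^k(J)\to H^k(\Delta)$ is onto for $k\ne3$. So $V$ lives in degrees $8,9,10$, and both $V^8$ and $V^{10}$ have dimension $m=\dim IH^8(\overline Y)-30$. The Euler characteristic of $IH^*(\overline Y)$ is $2(34-24)+30+m$. That of $\Delta$ is $-2^4\cdot4!=-384$. Lemma~\ref{lem:euler} now reads $2(50+m)-192=-48$, so $m=22$.
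\end{proof}

\subsection{Integration on $P$}
Let $\mc G$ be a family of rank $2$ bundles on $C$, and let $\pm y$ be the Chern roots of the formal twist $\mc G\otimes(\det\mc G)^{-1/2}$. For an even power series $f$, put $I_{\mc G}(f)=-\int_Cf(y)$. Witten's formula for intersection numbers on $N$ \cite{Wit,JK} states that, for even power series $\phi$ and $f$ with $f''(0)\ne0$,
$$\int_N\phi(y)\,e^{I_\cE(f)}=-\Res_{y=0}\frac{\phi\,(f'')^4\,dy}{(2y)^6\,2\sinh(f'/2)}.$$
On the left, $\phi(y)$ is restricted to $q\times N$.

On $P$ we can take $y=h-\theta/2$ as a root at $q$. Write $I=I_\cF$. The definition of $\cF$ gives $I(f)=I_\cE(f)+f'(y)/2$. In particular $I(y^2)=h$. For any power series $\phi$, we have $\pi_*\phi(y)=(\phi(y)-\phi(-y))/2y$. Therefore
\begin{equation}\label{eq:witten}
\int_P\phi(y)\,e^{I(f)}=-\Res_{y=0}\frac{\phi\,(f'')^4}{(2y)^7}\Big(1+\coth\frac{f'}2\Big)dy.
\end{equation}
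Grothendieck--Riemann--Roch for $T_N=R\Gamma(C,\ad\cE)[1]$, together with $c_1(T_\pi)=2y$, gives
\begin{equation}\label{eq:chern}
c(T_P)=(1-2y)(1-4y^2)^3e^{I(f_0)},\qquad \operatorname{td}(T_P)=e^{2h}\,\frac{2y}{e^{2y}-1}\Big(\frac y{\sinh y}\Big)^6,
\end{equation}
where $f_0'=4\artanh2y$.

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
Apply \eqref{eq:witten} with $f=zy^2+f_0$. Expanding the residue, we find
$$\int_Pc(T_P)e^{zh}=1440\frac{z^3}{3!}+3648\frac{z^4}{4!}+3936\frac{z^5}{5!}+3072\frac{z^6}{6!}+1872\frac{z^7}{7!}+768\frac{z^8}{8!}+192\frac{z^9}{9!}.$$
Hence $\int_Pc(T_P)\,h/(1+h)=1440-3648+3936-3072+1872-768+192=-48$.
\end{proof}

\section{The period map}\label{sec:periods}

\subsection{Residues}
Our goal in this section is the following result.

\begin{thm}\label{thm:periods}
The nonzero Hodge numbers of $V^8$ are $h^{5,3}=h^{3,5}=1$ and $h^{4,4}=20$. Its period map is a submersion at a general point of $S$. At a very general point, $V^8$ is an irreducible Hodge structure.
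\end{thm}

It rests on a vanishing statement, proved in the next subsection.

\begin{lem}\label{lem:vanishing}
Let $(C,q)$ be general and $w\in\{1,2,3\}$. Then $H^j(P,\Omega_P^p(w))=0$ if $p\ge w+6$, and also if $(p,j)=(w+5,6-w)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
By hard Lefschetz, multiplication by $c_1(Y)$ identifies $V^8$ with $V^{10}(1)$, so we study $V^{10}$. We use Griffiths' method \cite{Gri} in its logarithmic form. The residue map $H^{11}(P\smallsetminus Y)\to V^{10}(-1)$ is onto. Put $G_w^{p,j}=H^j(P,\Omega^p_P(\log Y)(w))$. Then $G_0^{p,11-p}$ surjects onto the Hodge piece $V^{p-1,11-p}$.

Let $\cT=T_P(-\log Y)$ and let $\Sigma$ be the Atiyah bundle of $\cL$, an extension of $T_P$ by $\cO$. Differentiating $s$ gives a sequence $0\to\cT\to\Sigma\to\cL\to0$, with class $\eta\in H^1(\cT(-1))$. The exterior powers of its dual are
$$0\to\Omega^p_P(\log Y)(w-1)\to\textstyle\bigwedge^{p+1}\Sigma^\vee(w)\to\Omega^{p+1}_P(\log Y)(w)\to0.$$
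The middle term is an extension of $\Omega_P^p(w)$ by $\Omega_P^{p+1}(w)$. The connecting map $G_w^{p+1,j-1}\to G_{w-1}^{p,j}$ is contraction with $\eta$. By Lemma~\ref{lem:vanishing},
$$\eta^3:G_3^{p+3,\,8-p}\to G_0^{p,\,11-p}$$
is onto for all $p\ge6$. Its source is zero for $p\ge8$. It is $H^1(\cM)$ for $p=7$ and $H^2(\cT\otimes\cM)$ for $p=6$.

\begin{clm}\label{clm:gamma}
The space $H^1(\cM)$ is spanned by $\gamma$, and $\gamma:H^1(\cT)\to H^2(\cT\otimes\cM)$ is onto.
\end{clm}

\begin{proof}
Put $\mc G=\cF_q^\vee(1)$. By \eqref{eq:key}, $R\Gamma(F\otimes\mc G)=0$ for all $F\in\cD$. Taking $F=\cO$ in \eqref{eq:gamma} gives the first statement. For the second, it suffices to show that $H^2(\cT\otimes\mc G)=0$.

The variety $P$ is open in the $\PP^1$-bundle $\PP(\cF_q)$ over the rigidified stack of bundles with trivial determinant. This gives a triangle $\cM^{-1}\to T_P\to R\Gamma(C,\ad\cF)[1]$. Its last term lies in $\cD$, as do $\cO$ and $\cL$. Hence $H^2(\cT\otimes\mc G)=H^2(\cM^{-1}\otimes\mc G)$. The bundle $\cM^{-1}\otimes\mc G$ is an extension of $\cM^{-1}$ by $\cO$. Since $\pi_*\cM^{-1}=\cO_N[-1]$ and $N$ is Fano, neither has cohomology in degree $2$.
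\end{proof}

So $V^{6,4}$ is spanned by the residue of $\eta^3\gamma$. Contraction with a class in $H^1(\cT)$ commutes up to sign with $\eta$ and with the residue. Thus $H^1(\cT)\cdot V^{6,4}=V^{5,5}$. As $\dim V^{10}=22$, the Hodge numbers are $1,20,1$.

It remains to see that the Kodaira--Spencer map from the tangent space of $S$ to $H^1(\cT)$ is onto. In the sequence $H^0(\cL|_Y)\to H^1(\cT)\to H^1(T_P)$, the first term is accounted for by varying $s$. There is also an exact sequence $H^1(N,\ad\cE_q)\to H^1(T_P)\to H^1(T_N)$. Narasimhan and Ramanan \cite{NR} proved that the Kodaira--Spencer maps $T_qC\to H^1(N,\ad\cE_q)$ and $H^1(T_C)\to H^1(T_N)$ are isomorphisms. So the period map is a submersion.

It follows that $V^8$ has no Hodge classes at a very general point. Since $h^{5,3}=1$, it is then irreducible.
\end{proof}

\subsection{Vanishing on the stack of bundles}
Let $\mathfrak B$ be the stack of all rank $2$ bundles $E$ with an isomorphism $\det E\cong\cO(q)$. Let $\mathbb E$ be the universal bundle and $\lambda=\det R\Gamma(C,\mathbb E)^{-1}$, so that $\omega_{\mathfrak B}=\lambda^{-4}$. The stable locus is a $\mu_2$-gerbe over $N$, on which $\cE=\mathbb E\otimes\lambda$ and $\Theta=\lambda^2$. Let $\mathbb T$ be either the tangent complex $R\Gamma(C,\ad\mathbb E)[1]$ or its dual. For $c\in\{1,2\}$ and $b\equiv c\pmod2$, put
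$$G(a,b,c)=\textstyle\bigwedge^a\mathbb T\otimes\Sym^b\mathbb E_q\otimes\lambda^{-c}.$$
On the stable locus this descends to a vector bundle on $N$. The next lemma is a case of the vanishing at negative level in Teleman's Borel--Weil--Bott theory \cite{TelBWB}. We include a direct proof.

\begin{lem}\label{lem:negative}
We have $R\Gamma(\mathfrak B,G(a,b,c))=0$.
\end{lem}

\begin{proof}
Up to shift, $G(a,b,c)$ is a summand of the pushforward of $\lambda^{-c}\otimes\mc V$ from $\mathfrak B\times C^a$, where $\mc V$ is a tensor product of evaluations of $\mathbb E$ and a line bundle on $C^a$. It suffices to show that $\lambda^{-c}\otimes\mc V$ is acyclic on $\mathfrak B\times U$ for every $x\ne q$ and every open $U\subset(C\smallsetminus x)^a$.

Consider the Hecke correspondence $\mathfrak B\leftarrow\mathfrak H\to\mathfrak B'$ at $x$. Both maps are $\PP^1$-bundles, and the universal bundles agree away from $x$. The line bundle $\lambda$ has degree $1$ on the fibers of the second map, which settles the case $c=1$. Moreover, $\lambda^{-2}=\lambda'^{-2}\otimes\omega_{\mathfrak H/\mathfrak B'}$. So for $c=2$, the cohomology on $\mathfrak B\times U$ in degree $j$ equals the analogous cohomology on $\mathfrak B'\times U$ in degree $j-1$. Repeating this $j+1$ times shows that it vanishes.
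\end{proof}

The unstable strata of $\mathfrak B$ have centers $\Pic^dC\times B\mathbb G_m$ for $d\ge1$, parametrizing the bundles $L\oplus L^{-1}(q)$. Put $M=L^2(-q)$ and $e=\deg M=2d-1$. The normal bundle $\mathsf n=H^1(C,M^{-1})$ has rank $e+3$. Normalize weights so that $\mathsf n$ has weight $1$. Then $\mathbb T$ has weights $0,\pm1$, the bundle $\mathbb E$ has weights $\pm\frac12$, and $\lambda$ has weight $e/2$. Also, $\lambda$ is ample on $\Pic^dC$.

The cohomology of a perfect complex $G$ with supports in this stratum is filtered, with associated graded
$$R\Gamma\big(\Pic^dC,\,[G\otimes\det\mathsf n\otimes\Sym^\bullet\mathsf w]_0\big)[-e-3].$$
Here $\mathsf w$ is a complex of weight $1$, and $[\ ]_0$ is the part of weight zero; see \cite[Section 2]{TelQ} and \cite[Section 1]{TW}. The weights of $G(a,b,c)\otimes\det\mathsf n$ are at least
\begin{equation}\label{eq:weight}
e+3-a-\tfrac b2-\tfrac{ce}2.
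\end{equation}
The codimensions tend to infinity, so only finitely many strata matter in each degree. By Lemma~\ref{lem:negative}, $H^j(N,G(a,b,c))=0$ provided that no stratum contributes in degree $j+1$. In particular,
\begin{equation}\label{eq:acyclic}
R\Gamma(N,G(a,b,c))=0\quad\text{if}\quad 2a+b+c<8.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:vanishing}]
The complex $\pi_*\Omega_P^p(w)$ is an extension of $\Omega_N^{p-1}\otimes\Sym^{w-2}\cE_q\otimes\Theta$ by $\Omega_N^p\otimes\Sym^w\cE_q$. The former is absent when $w=1$.

For $w=3$, these bundles are $G(10-p,1,1)$ and $G(9-p,3,1)$, formed with the tangent complex. They are acyclic for $p\ge8$ by \eqref{eq:acyclic}. For $w=1,2$, their Serre duals are $G(10-p,w-2,w)$ and $G(9-p,w,w)$, formed with the cotangent complex. They are acyclic for $p\ge w+6$. Three groups remain.

First, $H^5(N,G(3,0,2))=H^5(N,\Omega_N^3\otimes\Theta^{-1})$ vanishes by the Akizuki--Nakano theorem.

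Next, consider $H^4(N,G(3,1,1))$. The number \eqref{eq:weight} is positive for $e>1$ and zero for $e=1$. In the latter case $\bigwedge^3\mathsf n^\vee\otimes\det\mathsf n=\mathsf n$, so the contribution in degree $5$ is
$$H^1(\Pic^1C,\,\mathsf n\otimes L_q\otimes\lambda^{-1})=H^2(C\times\Pic^1C,\,M^{-1}\otimes L_q\otimes\lambda^{-1}).$$
This is zero, because the line bundle on the right is anti-ample on the abelian fourfolds $x\times\Pic^1C$.

Finally, consider $H^5(N,G(2,2,2))$. Now \eqref{eq:weight} is zero for all $e$, and the part of weight zero is $\bigwedge^2\mathsf n^\vee\otimes M_q\otimes\det\mathsf n\otimes\lambda^{-2}$. We have $\mathsf n^\vee=R\Gamma(C,M\otimes\omega_C)$. So its cohomology is a summand of the cohomology of a line bundle on $C^2\times\Pic^dC$, whose restriction over $(x_1,x_2)\in C^2$ is
$$\ell=M_{x_1}\otimes M_{x_2}\otimes M_q\otimes\det\mathsf n\otimes\lambda^{-2}.$$
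It suffices to show that $\ell$ is always numerically trivial but nontrivial. From $\lambda^4=\det\mathsf n\otimes\det R\Gamma(M)^{-1}$ and Serre duality,
$$(\det\mathsf n\otimes\lambda^{-2})^2=\det R\Gamma(M)\otimes\det R\Gamma(M\otimes\omega_C)^{-1}=\textstyle\bigotimes_{z\in K_C}M_z^{-1}.$$
So $\ell^2$ is numerically trivial, and it is trivial only if $A=\cO(x_1+x_2+q)$ satisfies $A^4\cong\omega_C^2$.

There are finitely many such $A$. None of them is a $g^1_3$ if $C$ has no vanishing thetanull. Indeed, otherwise $A'=\omega_C\otimes A^{-1}$ is a different $g^1_3$ with $A'^2\cong A^2$. The map given by the net $|A^2|$ is then the composition of each of the two pencils with a conic embedding, which is absurd. So each such $A$ has at most one effective divisor, and a general $q$ lies on none of them.
\end{proof}

\section{The Mukai lattice}\label{sec:lattice}

\subsection{Main result}
Throughout this section, $(C,q,Y)$ is very general. Write $(\ ,\ )=-\chi$ for the pairing on $K^0(\cK)$.

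\begin{thm}\label{thm:lattice}
We have $K^1(\cK)=0$. The pairing on $K^0(\cK)$ is symmetric and unimodular, of signature $(4,20)$. Its lattice of Hodge classes is $\Lambda\cong\langle6\rangle\oplus\langle2\rangle$. The orthogonal complement of $\Lambda$ is
$$\mathsf T=K^0(Y)\cap V^8\cong U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2\rangle\oplus\langle-6\rangle.$$
\end{thm}

By \eqref{eq:split} and base change, $K^*(\cD_Y)_\QQ=i^*K^*(\cD)_\QQ\oplus V_\cD$, where $V_\cD=V\cap K^*(\cD_Y)_\QQ$. The two summands are orthogonal for $\chi$ in both orders. Hence
$$K^*(\cK)_\QQ=R\oplus V_\cD,\qquad R=K^*(\cK)_\QQ\cap i^*K^*(\cD)_\QQ.$$
The next two lemmas describe $R$. We prove them at the end of the section.

\begin{lem}\label{lem:rational}
The space $R$ has a basis of Hodge classes $\alpha,\beta$ with Gram matrix $\operatorname{diag}(6,2)$.
\end{lem}

\begin{lem}\label{lem:integral}
Suppose that $V_\cD=V^8$. Then $R\cap K^0(\cK)=\ZZ\alpha\oplus\ZZ\beta$.
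\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Tensoring with $\cF_q^\vee$ sends $K^*(\cD_Y)$ into $K^*(\cD_Y^\perp)$ by \eqref{eq:key}. It acts as multiplication by $2$ on $V^9\oplus V^{10}$, by Proposition~\ref{prp:top}(c). So $V_\cD$ meets $V^9\oplus V^{10}$ trivially. Duality preserves $V_\cD$, and it acts by $1$ on $V^8$ and by $-1$ on $V^{10}$. Therefore $V_\cD\subset V^8$.

By Theorem~\ref{thm:periods}, $V_\cD$ is either $0$ or $V^8$. The determinant of $R$ is $3$ modulo squares, so $R$ contains no unimodular lattice of full rank. Hence $V_\cD=V^8$. This gives $K^1(\cK)=0$, and Lemma~\ref{lem:integral} gives $\Lambda$.

For $a,b\in V^8$, Riemann--Roch reads $\chi(a,b)=\frac12\int_Yab\,c_1(Y)$. The space $V^8$ is primitive for the ample class $c_1(Y)$, since $V^{12}=0$. By the Hodge--Riemann relations, $(\ ,\ )$ has signature $(2,20)$ on it.

The lattice $\mathsf T$ is even. Indeed, for $\kappa\in\mathsf T$ we have $\kappa^\vee=\kappa$, $\psi^2\kappa=16\kappa$, and $\chi(\kappa)=0$. So
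$$\chi(\kappa,\kappa)=\chi(\psi^2\kappa)+2\chi(\lambda^2\kappa)\in2\ZZ,$$
where $\psi^2$ and $\lambda^2$ are the Adams and exterior square operations. The discriminant bilinear form of $\mathsf T$ is that of $\langle-2\rangle\oplus\langle-6\rangle$. A quadratic refinement is determined by its values $\pm\frac12$ on two orthogonal generators of the $2$-primary part. By Milgram's formula, the signature fixes these values up to order. The isometry class of $\mathsf T$ now follows from \cite[Corollary 1.13.3]{Nik}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hochschild homology is the associated graded of the Hodge filtration on $K^*\otimes\mathbb C$ \cite{Per}. By Theorems~\ref{thm:periods} and~\ref{thm:lattice}, $HH_*(\cK)$ has dimensions $1,22,1$ in degrees $-2,0,2$ and vanishes in other degrees. This holds over all of $S$, because $K^*(\cK)$ is a local system. With Proposition~\ref{prp:CY}, this shows that $\cK$ is a K3 category. The rank of the period map is given by Theorem~\ref{thm:periods}.

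A Fourier--Mukai equivalence induces a Hodge isometry of Mukai lattices. The Hodge classes of a twisted K3 surface include a nonzero isotropic vector. Those of a cubic or Gushel--Mukai category include a rank $2$ lattice of determinant $3$ or $4$ \cite{AT,KP}. None of this is possible inside $\Lambda$. The vanishing cohomology of a Debarre--Voisin variety has rank $22$ and determinant $11$ modulo squares \cite{DV}, so it is not isometric to $\mathsf T_\QQ$.

Finally, $\mathsf T$ is the primitive lattice of a polarization of square $6$ and divisibility $1$ on a $\mathrm{K3}^{[2]}$-type fourfold. Consider the quotient of its period domain by $\mathrm O(\mathsf T)$. The period map from $S$ to this quotient is algebraic \cite{Bor}, so it is dominant by Theorem~\ref{thm:periods}. The period map of the fourfolds is dominant by the local Torelli theorem. The last statement follows.
\end{proof}

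\subsection{The ambient classes}
Write $t$ for multiplication by $[\cL]$. Let $\mathsf A$ be the space of Hodge classes in $K^0(\cA)_\QQ$. Since $C$ is very general, $\dim\mathsf A=5$, and
$$K^0(\cA)_\QQ=\mathsf A\oplus\textstyle\bigwedge^2_0H^1(C),\qquad K^1(\cA)_\QQ=H^1(C)^{\oplus2}.$$
Here $H^1(C)$ and the primitive part $\bigwedge^2_0H^1(C)$ are absolutely irreducible Hodge structures.

Put $v=2\cosh y$ and consider the classes
$$b_0=1,\qquad b_1=v^2,\qquad b_2=v\,I(v),\qquad b_3=\tfrac12I(v^2),\qquad b_4=I(v)^2.$$
They lie in $\mathsf A$. To see this, push forward from $C^2$ to $\Sym^2C$ the structure sheaves of a point, of $q\times C$, of the diagonal, and of $C^2$, twisted by a theta characteristic on each curve factor. Their images in $\cA$ are nonzero multiples of $b_1,\dots,b_4$ modulo $b_0$. Duality acts on these classes by $\varepsilon=\operatorname{diag}(1,1,-1,-1,1)$.

\begin{proof}[Proof of Lemma~\ref{lem:rational}]
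We first show that $R$ consists of Hodge classes. By \eqref{eq:split}, the kernel of $i^*$ on $K^*(\cD)_\QQ$ is the kernel of the nilpotent operator $1-t$. By \eqref{eq:K}, the multiplicity of an irreducible Hodge structure in $R$ is its multiplicity in $K^*(\cA)_\QQ$ minus its multiplicity in this kernel. The kernel contains a copy of $\bigwedge^2_0H^1(C)$ by nilpotence. It contains two copies of $H^1(C)$, because $K^1(\cD)_\QQ=H^1(C)^{\oplus8}$ is killed by $(1-t)^7$, by Proposition~\ref{prp:top}(b). So neither occurs in $R$. Thus $R$ is spanned by the projections of $i^*\mathsf A$ to $\cK$.

Define $A_k:\mathsf A\to\mathsf A^\vee$ by $(A_kb)(a)=\chi_P(a,t^kb)$. Then $A_{-1}=A_{-2}=A_{-3}=0$, and $A_{-4-k}=-A_k^{\mathrm t}$ by Proposition~\ref{prp:CY}. Put $A(z)=\sum_{k\ge0}A_kz^k$ and $B(z)=A(z)^{-1}=\sum B_jz^j$.

\begin{clm}\label{clm:B}
The series $B(z)$ is a polynomial of degree $4$, and $B_{4-j}=B_j^{\mathrm t}$. For $\xi\in\mathsf A^\vee$, the projection of $i^*B_0\xi$ to $\cK$ is
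\begin{equation}\label{eq:kappa}
\kappa_\xi=i^*\sum_{j=0}^3t^{-j}(B_0+\dots+B_j)\xi.
\end{equation}
We have $i_*\kappa_\xi=-t^{-4}B(1)\xi$ and $\chi(\kappa_{\xi'},\kappa_\xi)=\xi'(B(1)\xi)$.
\end{clm}

\begin{proof}
By Theorem~\ref{thm:ST}, there are endomorphisms $E_0=1,E_1,\dots,E_4$ of $\mathsf A$ with $\sum t^{-j}E_jb=0$ for all $b$. Pairing on the left with $t^{-k}a$ for $k\ge1$ gives $A(z)\sum E_jz^j=A_0$. So $B_j=E_jA_0^{-1}$, and $\sum t^{-j}B_j\xi=0$. As $A_k$ is a polynomial in $k$, we have $A(1/z)=-\sum_{k>0}A_{-k}z^k=z^4A(z)^{\mathrm t}$. This gives the symmetry of $B$.

Since $i_*i^*=1-t^{-1}$, the sum \eqref{eq:kappa} telescopes to $i_*\kappa_\xi=-t^{-4}B(1)\xi$. By adjunction, $\kappa_\xi$ is right orthogonal to $\cA(-3)$, $\cA(-2)$, $\cA(-1)$, so it is the stated projection. Finally,
$$\chi(\kappa_{\xi'},\kappa_\xi)=-\chi_P(B_0\xi',t^{-4}B(1)\xi)=\chi_P(B(1)\xi,B_0\xi')=\xi'(B(1)\xi).\qedhere$$
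\end{proof}

So it suffices to know the matrices $M_k=(\chi(P,t^kb_ib_j))$ for $k=0,1,2$. Put $f=(k+2)y^2+\mu v+\nu v^2/2$, with formal variables $\mu$ and $\nu$. By \eqref{eq:witten} and \eqref{eq:chern},
$$\chi\big(P,\,t^kv^ne^{\mu I(v)+\nu b_3}\big)=\frac12\Res_{y=0}\frac{v^n(f'')^4}{(v^2-4)^3}\Big(\coth\frac{f'}2-\coth y\Big)dy.$$
We need the coefficients of $\mu^a\nu^b$ with $n+a+2b\in\{0,2,4\}$. In these, the form is rational in $e^{2y}$ and regular at $0$ and $\infty$. By the residue theorem, they agree with the coefficients of
$$\sum_{l=1}^{k+1}v(y_l)^n\Big(\frac{f''(y_l)}{4-v(y_l)^2}\Big)^3,\qquad\text{where}\quad f'(y_l)=2\pi\sqrt{-1}\,l.$$
This is the index formula of Teleman and Woodward \cite{TW}. Expanding it gives
$$M_0=\begin{pmatrix}1&0&1&-3&3\\0&0&0&0&2\\1&0&2&-2&8\\-3&0&-2&6&0\\3&2&8&0&18\end{pmatrix},\qquad
M_1=8\begin{pmatrix}2&2&4&0&6\\2&2&6&2&12\\4&6&12&6&18\\0&2&6&6&12\\6&12&18&12&21\end{pmatrix},$$
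$$M_2=\begin{pmatrix}136&256&324&180&342\\256&512&768&512&932\\324&768&932&700&928\\180&512&700&588&768\\342&932&928&768&756\end{pmatrix}.$$
As $M_0$ is invertible, the $b_i$ form a basis of $\mathsf A$. In this basis, $A_k=\varepsilon M_k$ and $B_j=Q_j\varepsilon$, where $Q_0=M_0^{-1}$, $Q_1=-Q_0M_1Q_0$, and $Q_2=-Q_0(M_1Q_1+M_2Q_0)$. Explicitly,
$$Q_0=\frac14\begin{pmatrix}-8&12&0&-4&0\\12&12&-12&2&2\\0&-12&3&1&0\\-4&2&1&-1&0\\0&2&0&0&0\end{pmatrix},\qquad
Q_1=\begin{pmatrix}32&0&-24&8&0\\0&-6&-6&2&-4\\-24&-6&21&-5&4\\8&2&-5&1&0\\0&-4&4&0&-4\end{pmatrix},$$
$$Q_2=\frac12\begin{pmatrix}-120&-12&0&0&0\\-12&12&0&0&14\\0&0&105&-29&0\\0&0&-29&9&0\\0&14&0&0&0\end{pmatrix}.$$
Therefore
$$B(1)=(Q_0+Q_1+Q_2)\varepsilon+\varepsilon(Q_0+Q_1)=-6\,(4b_2-b_3)^{\otimes2}-8\,b_4^{\otimes2}.$$
Since $i_*$ is injective on $R$, Claim~\ref{clm:B} gives $\dim R=\operatorname{rk}B(1)=2$. Let $b_i^*$ be the dual basis. The classes $\alpha=-\kappa_{b_3^*}$ and $\beta=\frac12\kappa_{b_4^*}$ have the required Gram matrix.
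\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Put $\Lambda=R\cap K^0(\cK)$. By \eqref{eq:kappa}, each of $\alpha$ and $2\beta$ has the form $i^*\sum_jt^{-j}u_j$. The coordinates of the $u_j$ in the basis $b_0,\dots,b_4$ are as follows:
$$\renewcommand{\arraystretch}{1.25}\begin{array}{c|c|c}
 &\alpha&2\beta\\\hline
u_0&(-1,\frac12,\frac14,-\frac14,0)&(0,\frac12,0,0,0)\\
u_1&(7,\frac52,-\frac{19}4,\frac34,0)&(0,-\frac72,4,0,-4)\\
u_2&(7,\frac52,-\frac{77}4,\frac{21}4,0)&(0,\frac72,4,0,-4)\\
u_3&(-1,\frac12,-\frac{97}4,\frac{25}4,0)&(0,-\frac12,0,0,-8)
\end{array}$$
In particular, $4\beta$ is the projection of $b_1=[\cF_q^\vee\otimes\cF_q]$, so $4\beta\in\Lambda$.

Let $W\to P$ be a morphism from a smooth projective variety of dimension at most $4$, and let $\ell$ be a line bundle on $W$. By Proposition~\ref{prp:top}(a), the morphism is homotopic to a continuous map $g:W\to Y$. So $\varphi_W(\kappa)=\chi(W,g^*\kappa\otimes\ell)$ is an integer-valued functional on $K^0(\cK)$. On the classes in the table it equals
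$$\sum_{j=0}^3\rho_j(u_j),\qquad\text{where}\quad\rho_j(b)=\chi(W,t^{-j}b\otimes\ell).$$
If $\dim W=3$, then $\varphi_W$ vanishes on $V^8$. By unimodularity, it is then the pairing with an element of $\Lambda$. We use three such varieties.

\emph{A fourfold.} Fix $L\in J$ and let $W_1$ be the pullback of $P$ to $\PP\Ext^1(L^{-1}(q),L)\cong\PP^3$. On this $\PP^3$, the class $\theta$ is the hyperplane class, and $\cE$ is an extension of $L^{-1}(q)\boxtimes\cO$ by $L\boxtimes\cO(1)$. So $W_1$ is the blow-up of $\PP^4$ at a point, $h(h-\theta)=0$, and $\ch\cF=1+e^\theta+[q](1-e^h)$. The classes $b_i$ restrict to
$$1,\qquad e^\theta+2+e^{-\theta},\qquad e^h-e^{-h},\qquad e^h-e^{-h},\qquad e^h-2+e^{-h}.$$
We have $\chi(W_1,\Theta^a(b))=\binom{a+b+4}4-\binom{a+3}4$. Taking $\ell=\Theta^{-1}$ gives
$$\rho_0=(0,1,1,1,1),\qquad\rho_1=\rho_2=0,\qquad\rho_3=(0,1,-1,-1,1).$$
Hence $\varphi_{W_1}(\alpha)=19$ and $\varphi_{W_1}(\beta)=-4$. It follows that $(\alpha+\beta)/2\notin\Lambda$.

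\emph{The exceptional divisor.} Let $W_2\cong\PP^3$ be the exceptional divisor of $W_1$, and again take $\ell=\Theta^{-1}$. Here $h=0$, so $\rho_j=(0,1,0,0,0)$ for all $j$. Thus $\varphi_{W_2}(\alpha)=6$ and $\varphi_{W_2}(\beta)=0$. This is the pairing with $\alpha$, so $\alpha\in\Lambda$.

\emph{Three Hecke modifications.} Let $p_1,p_2,q$ be distinct points. A general stable bundle $E$ with determinant $\cO(p_1+p_2+q)$ has no line subbundle of positive degree \cite{LN}. So the subsheaves obtained by elementary modifications at $p_1$ and $p_2$ are stable of degree $1$. Choosing also a quotient at $q$ gives a morphism $W_3=(\PP^1)^3\to P$. On $W_3$ we have $\cL=\cO(1,1,1)$, and the $b_i$ restrict to $1,4,2h,2h,h^2$. For $\ell=\cO$, we get
$$\rho_j=(n^3,4n^3,6n^2,6n^2,6n),\qquad n=1-j.$$
Thus $\varphi_{W_3}(\alpha)=-540$ and $\varphi_{W_3}(\beta)=74$, so $37\beta-90\alpha\in\Lambda$.

Since $\alpha$ and $4\beta$ lie in $\Lambda$, so does $\beta$. The only proper integral overlattice of $\ZZ\alpha\oplus\ZZ\beta$ is obtained by adjoining $(\alpha+\beta)/2$, which we have excluded.
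\end{proof}

\begin{thebibliography}{SVdB}
\bibitem[AT]{AT} N. Addington and R. Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).
\bibitem[Be]{Bea} A. Beauville, \emph{Fibr\'es de rang 2 sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta}, Bull. Soc. Math. France 116 (1988).
\bibitem[Bo]{Bor} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).
\bibitem[DV]{DV} O. Debarre and C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).
\bibitem[Fa]{Fat} E. Fatighenti, \emph{Topics on Fano varieties of K3 type}, preprint (2022).
\bibitem[Gr]{Gri} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969).
\bibitem[JK]{JK} L. Jeffrey and F. Kirwan, \emph{Intersection theory on moduli spaces of holomorphic bundles of arbitrary rank on a Riemann surface}, Ann. of Math. 148 (1998).
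\bibitem[Ku1]{KuzBC} A. Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011).
\bibitem[Ku2]{KuzCY} A. Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. 753 (2019).
\bibitem[KP]{KP} A. Kuznetsov and A. Perry, \emph{Derived categories of Gushel--Mukai varieties}, Compos. Math. 154 (2018).
\bibitem[LN]{LN} H. Lange and M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. 266 (1983).
\bibitem[MS]{MS} E. Macr\`i and P. Stellari, \emph{Lectures on non-commutative K3 surfaces, Bridgeland stability, and moduli spaces}, in Birational Geometry of Hypersurfaces, Springer, 2019.
\bibitem[MM]{MM} E. Markman and S. Mehrotra, \emph{Integral transforms and deformations of K3 surfaces}, preprint (2015).
\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. 101 (1975).
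\bibitem[Ne]{New} P. E. Newstead, \emph{Topological properties of some spaces of stable bundles}, Topology 6 (1967).
\bibitem[Ni]{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[Pa]{Pad} T. P\u adurariu, \emph{Non-commutative resolutions and intersection cohomology for quotient singularities}, preprint (2021).
\bibitem[PT]{PT} T. P\u adurariu and Y. Toda, \emph{Quasi-BPS categories for Higgs bundles}, preprint (2024).
\bibitem[Pe]{Per} A. Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. 158 (2022).
\bibitem[PRRS]{PRRS} B. Piroddi, \'A. D. R\'ios Ortiz, A. Rojas, and J. Song, \emph{Coble type hypersurfaces and hyperk\"ahler fourfolds}, arXiv:2606.10884.
\bibitem[ST]{ST} E. Sink and J. Tevelev, \emph{Noncommutative resolution of $\mc{SU}_C(2)$}, arXiv:2405.08891.
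\bibitem[SVdB]{SVdB} \v S. \v Spenko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).
\bibitem[Te1]{TelBWB} C. Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998).
\bibitem[Te2]{TelQ} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem[TW]{TW} C. Teleman and C. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009).
\bibitem[Wi]{Wit} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. 9 (1992).
\end{thebibliography}

\end{document}
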